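\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}

\begin{document}

\title[Uncertainty with quantum memory]{Entropic uncertainty with quantum
memory\\ beyond the maximal overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an entropic uncertainty principle with quantum memory for pairs
of rank one measurements whose Liouville measure is dominated by a product
measure plus a contraction of $L^2$. No bound on individual overlaps is
needed. For Haar random bases of $\C^N$ this gives the optimal value
$\ln N-O(1)$. We also determine the optimal multiplicative coefficient for
any fixed number of such bases, a question left open by Adamczak, Bednorz,
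Bednorz and Godlewski. Finally, every uncertainty relation between two
rank one measurements is shown to survive quantum memory, with a loss
that does not depend on the dimension.
\end{abstract}

\keywords{entropy, POVM, uncertainty principle, quantum memory, random bases}

\maketitle

\section{Introduction and main results}

Let $\mathcal H$ be the Hilbert space of a quantum system $A$. We write
$\tau$ for the trace and $S(\rho)=-\tau(\rho\ln\rho)$. Throughout, Hilbert
spaces have finite dimension and outcome sets are finite, but no constant
will depend on their sizes.

A rank one positive operator valued measure (POVM) on a set $X$ is a
resolution of the identity
$$
P(x)=\mu(x)\,|p_x\rangle\langle p_x|,\qquad
\int_X|p_x\rangle\langle p_x|\,d\mu(x)=1_{\mathcal H}.
$$
The positive weight $\mu$ may be chosen freely by rescaling the vectors
$p_x$. Orthonormal bases are examples, and so are orbits of irreducible
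representations of finite groups.

An observer who wants to predict the outcome may hold a second system $B$,
called a quantum memory. If the joint state is $\rho_{AB}$, we put
$\rho_x=\langle p_x|\rho_{AB}|p_x\rangle$, an operator on $B$. The
remaining uncertainty is
$$
S_\mu(P|B)=-\int_X\tau(\rho_x\ln\rho_x)\,d\mu(x)-S(\rho_B).
$$
For the counting measure this is the usual conditional entropy
$H(P|B)\geq0$. In general $S_\mu(P|B)$ is $H(P|B)$ plus the mean value of
$\ln\mu$ at the outcome. We write $H(P)$ when there is no memory, and
$S(A|B)=S(\rho_{AB})-S(\rho_B)$.

Let $Q(y)=\nu(y)|q_y\rangle\langle q_y|$ be a second rank one POVM, on a
set $Y$. Following Rumin \cite{Rumin}, we call $\tau(P(x)Q(y))$ the
\emph{Liouville measure} of the pair. Its density with respect to
$\mu\otimes\nu$ is
$$
\kappa(x,y)=|\langle q_y,p_x\rangle|^2 .
$$
The standard uncertainty principles assume $\kappa\leq1$, so that a few
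large overlaps suffice to weaken them. We show that this hypothesis is
only needed modulo a contraction of $L^2$.

\begin{thm}\label{thm:main}
Suppose that $\kappa\leq1+R$, where the real kernel $R$, of arbitrary
sign, defines an operator of norm at most $1$ from $L^2(X,\mu)$ to
$L^2(Y,\nu)$. Then every state $\rho_{ABC}$ satisfies
\begin{align}
S_\mu(P|B)+S_\nu(Q|C)&\geq-20,\label{eq:tri}\\
S_\mu(P|B)+S_\nu(Q|B)&\geq S(A|B)-20.\label{eq:bi}
\end{align}
\end{thm}

Random bases are the typical case where the $L^2$ hypothesis is accurate
and the pointwise one is not. For them we obtain the following.

\begin{thm}\label{thm:haar}
Fix $L\geq2$ and $\varepsilon>0$. Let $P_1,\dots,P_L$ be the measurements
in independent Haar random bases of $\C^N$. With probability tending to
$1$ as $N\to\infty$, the following hold simultaneously for all memories
and all states:
\begin{gather}
H(P_1|B)+H(P_2|C)\geq\ln N-24,\label{eq:haar1}\\
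\sum_{\ell=1}^L\bigl(H(P_\ell|B)-S(A|B)\bigr)\geq
\Bigl(\frac L2-\varepsilon\Bigr)\bigl(\ln N-S(A|B)\bigr).\label{eq:haar2}
\end{gather}
\end{thm}

A basis vector shows that \eqref{eq:haar1} is optimal up to the value of
the constant. A maximally entangled state of $AB$ shows that $L/2$ cannot
be increased in \eqref{eq:haar2}.

One may also ask whether some structural hypothesis is needed at all, or
whether any uncertainty relation forces one with memory. Consider the two
optimal constants
$$
\mathsf m(P,Q)=\min_{\rho_A}\bigl(H(P)+H(Q)\bigr),\qquad
\mathsf q(P,Q)=\inf_{\rho_{ABC}}\bigl(H(P|B)+H(Q|C)\bigr).
$$

\begin{thm}\label{thm:lift}
Every pair of rank one POVM satisfies
$$
\mathsf q(P,Q)\leq\mathsf m(P,Q)\leq320\,e^{5\mathsf q(P,Q)}.
$$
For POVM of higher rank, no function of $\mathsf q$ bounds $\mathsf m$.
\end{thm}

Thus, along any sequence of pairs of bases, the uncertainty tends to
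infinity with quantum memory if and only if it does so without memory.

\section{Examples and earlier results}

\subsection{Constant weights}

The following form of Theorem~\ref{thm:main} is the easiest to apply.

\begin{cor}\label{cor}
Suppose that $\tau(P(x)Q(y))\leq c+M(x,y)$, where $c\geq0$ and the real
matrix $M$ has operator norm at most $\lambda$. Then
$$
H(P|B)+H(Q|C)\geq-\ln\max(c,\lambda^2)-20 .
$$
\end{cor}

Indeed, take $\mu$ and $\nu$ constant and equal to
$w=\max(\sqrt c,\lambda)$. Then $\kappa\leq1+M/w^2$, and the kernel
$M/w^2$ has norm $\|M\|/w\leq1$ between the weighted spaces.

For two orthonormal bases of $\C^N$ related by a unitary $U$, the
Liouville measure is the doubly stochastic matrix $(|U_{yx}|^2)$. If
$\lambda$ is its second singular value, we may take $c=1/N$ and get
\begin{equation}\label{eq:bases}
H(P|B)+H(Q|C)\geq\min\Bigl(\ln N,\,2\ln\frac1\lambda\Bigr)-20 .
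\end{equation}
A single entry of the matrix may be as large as $\lambda$. The factor $2$
is therefore what is gained over the maximal overlap.

For instance, let $W$ be the real symmetric orthogonal Walsh--Hadamard
matrix, and let $U=\cos\theta\,W+i\sin\theta\,1$ with
$\sin^2\theta=N^{-1/2}$. Then
$$
|U_{yx}|^2=N^{-1}\cos^2\theta+N^{-1/2}\delta_{xy},
$$
and \eqref{eq:bases} gives $\ln N-20$. The maximal overlap gives at most
$\frac12\ln N$. Weights do not help on states with uniform outcomes, since
any product majorant has $\mu(x)\nu(x)\geq N^{-1/2}$.

\subsection{A measurement against itself}

Let the unit vectors $\varphi_1,\dots,\varphi_n$ of $\C^N$ form a
projective $2$-design, and put
$P(x)=\frac Nn|\varphi_x\rangle\langle\varphi_x|$. The design property
means that
$$
\sum_x\tau(P(x)Z)\,P(x)=\frac{N}{n(N+1)}\bigl(Z+\tau(Z)1\bigr)
$$
for all operators $Z$. The matrix $\tau(P(x)P(y))-N/n^2$ is the Gram
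matrix of the traceless parts of the $P(x)$, so its norm is at most $1/n$.
Corollary~\ref{cor} with $Q=P$ gives
$$
H(P|B)+H(P|C)\geq2\ln n-\ln N-20 .
$$
This is attained, up to the constant, when $A$ is maximally entangled with
$B$. The maximal overlap only gives $2\ln n-2\ln N$.

\subsection{Comparison with known inequalities}

When $R=0$, Theorem~\ref{thm:main} is known with $0$ in place of $20$.
Without memory it is due to Maassen and Uffink \cite{MU} for bases, to
Frank and Lieb \cite{FL1} with the term $S(\rho_A)$, and to Rumin
\cite{Rumin} for general POVM and weights. The version with memory was
proved by Berta, Christandl, Colbeck, Renes and Renner \cite{BCCRR}, and
extended in \cite{FL2,CP}. These bounds all use the largest overlap,
either globally or in each row. Rotundo and Schwonnek \cite{RS} used
operator norms of the overlap matrix to obtain weighted inequalities
without memory.

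For Haar bases the largest overlap is of order $(\ln N)/N$. The resulting
bound with memory is $\ln N-\ln\ln N+O(1)$. Without memory, Adamczak,
Lata{\l}a, Pucha{\l}a and \.Zyczkowski \cite{ALPZ} removed the double
logarithm. Adamczak, Bednorz, Bednorz and Godlewski \cite{ABBG} recently
proved that $\mathsf m=\ln N-(1-\gamma)+o(1)$, where $\gamma$ is Euler's
constant.

The latter authors also proved \eqref{eq:haar2} for trivial $B$, with
coefficient $L-1-o(1)$. In \cite[\S8]{ABBG} they observe that entanglement
rules out this coefficient for $L\geq3$, and they leave open the matching
lower bound for mixed states with quantum memory. Inequality
\eqref{eq:haar2} provides it.

\section{Proof of Theorem~\ref{thm:main} and comments}

As in \cite{MU}, we obtain the entropy as the derivative of an analytic
function. Complex powers of density matrices are used as in \cite{SBT}.
The additional step is to factor this function between the two memories,
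and to apply the hypothesis to one factor or the other according to a
spectral parameter.

\subsection{An analytic function}

We may assume that the state is a pure state $\Psi$. For \eqref{eq:tri},
adding a purifying system to $C$ can only decrease $S_\nu(Q|C)$, and
\eqref{eq:bi} does not involve $C$. We also restrict $B$ and $C$ to the
supports of their marginals.

Fix a basis of $C$, and regard vectors of $B\otimes C$ as matrices from
$C$ to $B$. Put
\begin{align*}
T_x&=(\langle p_x|\otimes1)\Psi,&\rho_x&=T_xT_x^*,&\sigma_x&=T_x^*T_x,\\
T'_y&=(\langle q_y|\otimes1)\Psi,&\rho'_y&=T'_yT_y'^*,&
\sigma'_y&=T_y'^*T'_y .
\end{align*}
Then $\int\rho_x\,d\mu=\int\rho'_y\,d\nu=\rho$ and
$\int\sigma_x\,d\mu=\int\sigma'_y\,d\nu=\sigma$, where $\rho=\rho_B$ and
$\sigma$ is the transpose of $\rho_C$. Both are invertible.

The matrices $\rho'_y$ and $\sigma'_y$ have the same nonzero eigenvalues,
and $S(\rho_{AB})=S(\sigma)$. Hence both inequalities of the theorem say
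that $\Sigma\geq-20$, where
\begin{equation}\label{eq:Sigma}
\Sigma=-\int\tau(\rho_x\ln\rho_x)\,d\mu-\int\tau(\rho'_y\ln\rho'_y)\,d\nu
-S(\rho)-S(\sigma).
\end{equation}

Complex powers of a positive matrix are taken to vanish on its kernel. In
the rest of this section $\iint$ means integration with respect to
$\mu\otimes\nu$. Consider the entire function
$$
F(z)=\iint\langle q_y,p_x\rangle\;
\tau\bigl(T_y'^*(\rho'_y)^z\rho^{-z}\rho_x^zT_x\sigma^{-z}\bigr).
$$
Let $\mathcal U:L^2(\mu)\to L^2(\nu)$ have kernel
$\langle q_y,p_x\rangle$. It is the product of an isometry and the adjoint
of an isometry, hence a contraction. Moreover $\mathcal UT=T'$ and
$\mathcal U^*T'=T$. The families $T$ and $T'$ are unit vectors for the
Hilbert--Schmidt norm $\|\cdot\|_2$. It follows that
\begin{equation}\label{eq:F}
|F(it)|\leq1\quad(t\in\R),\qquad F(0)=1,\qquad F'(0)=-\Sigma .
\end{equation}

Write the polar decompositions $T_x=\rho_x^{1/2}v_x=v_x\sigma_x^{1/2}$ and
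$T'_y=(\rho'_y)^{1/2}v'_y$. Sharing the powers equally between the two
sides of $v_x$ and of $v'_y$ gives
\begin{equation}\label{eq:factor}
F(z)=\iint\langle q_y,p_x\rangle\;
\tau\bigl(v_y'^*\,\Phi^B_{xy}(z)\,v_x\,\Phi^C_{xy}(z)\bigr),
\end{equation}
with
$$
\Phi^B_{xy}(z)=(\rho'_y)^{\frac14+\frac z2}\rho^{-z}
\rho_x^{\frac14+\frac z2},\qquad
\Phi^C_{xy}(z)=\sigma_x^{\frac14+\frac z2}\sigma^{-z}
(\sigma'_y)^{\frac14+\frac z2}.
$$

\subsection{Estimates on each factor}

By the spectral theorem, $\Phi^B_{xy}(z)$ is a finite sum
$\sum_je^{-zu_j}\Phi_j$ with real $u_j$. Set
$$
\widehat\Phi^B_{xy}(u)=\frac1{\sqrt{2\pi}}\sum_je^{-(u-u_j)^2/2}\Phi_j,
\qquad\text{so that}\qquad
\int_\R e^{-zu}\widehat\Phi^B_{xy}(u)\,du=e^{z^2/2}\Phi^B_{xy}(z).
$$
Let
$$
m_B(u)=e^{-u}\iint\|\widehat\Phi^B_{xy}(u)\|_2^2,
$$
and define $\widehat\Phi^C$ and $m_C$ in the same way.

\begin{lemma}\label{lem:factor}
One has
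$$
\int_\R m_B(u)\,du\leq\frac38
\qquad\text{and}\qquad
\iint\kappa\,\|\widehat\Phi^B_{xy}(u)\|_2^2\leq e^um_B(u)+\frac16 .
$$
The same holds for $C$.
\end{lemma}

\begin{proof}
On the line $\operatorname{Re}z=1/2$,
$$
\iint\|\Phi^B_{xy}(\tfrac12+it)\|_2^2
=\iint\tau\bigl(\rho'_y\rho^{-\frac12-it}\rho_x\rho^{-\frac12+it}\bigr)
=\tau(\rho)=1 .
$$
Plancherel's formula then gives
$\int m_B=\frac1{2\pi}\int e^{1/4-t^2}dt\leq\frac38$.

On the line $\operatorname{Re}z=0$, one has
$\tau\bigl(\Phi^B_{xy}(it')^*\Phi^B_{xy}(it)\bigr)=\tau(f_xg_y)$ with
$$
f_x=\rho_x^{\frac12+\frac i2(t-t')},\qquad
g_y=\rho^{it'}(\rho'_y)^{\frac12+\frac i2(t-t')}\rho^{-it}.
$$
Here $\int\|f_x\|_2^2\,d\mu=\int\|g_y\|_2^2\,d\nu=1$. The kernel $R$ is
still a contraction on Hilbert space valued functions, so
$|\iint R\,\tau(f_xg_y)|\leq1$. By Fourier inversion,
$$
\widehat\Phi^B_{xy}(u)=\frac1{2\pi}\int e^{itu-t^2/2}\,\Phi^B_{xy}(it)\,dt .
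$$
Expanding the square of the norm, we obtain
$$
\iint R\,\|\widehat\Phi^B_{xy}(u)\|_2^2
\leq\Bigl(\frac1{2\pi}\int e^{-t^2/2}dt\Bigr)^2=\frac1{2\pi}\leq\frac16 .
$$
The second claim now follows from $\kappa\leq1+R$. The proof for $C$ is
identical.
\end{proof}

\subsection{End of the proof}

By \eqref{eq:factor}, the function $G(z)=e^{z^2}F(z)$ equals
$\int_\R e^{-zs}\phi(s)\,ds$, where
$$
\phi(s)=\int_\R W(u,s-u)\,du,\qquad
W(u,u')=\iint\langle q_y,p_x\rangle\;\tau\bigl(v_y'^*\,
\widehat\Phi^B_{xy}(u)\,v_x\,\widehat\Phi^C_{xy}(u')\bigr).
$$
Fourier inversion and \eqref{eq:F} give, for all $s$,
\begin{equation}\label{eq:right}
|\phi(s)|\leq\frac1{2\pi}\int e^{-t^2}dt\leq\frac13 .
\end{equation}

We next prove that $\phi$ decays at $-\infty$. Let $s=u+u'$. If
$u'\leq s/2$, we apply the Cauchy--Schwarz inequality with the kernel
attached to the factor $B$. Lemma~\ref{lem:factor} yields
\begin{align*}
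|W(u,u')|&\leq\bigl(e^um_B(u)+\tfrac16\bigr)^{1/2}
\bigl(e^{u'}m_C(u')\bigr)^{1/2}\\
&\leq e^{s/2}\sqrt{m_B(u)m_C(u')}+6^{-1/2}e^{u'/2}\sqrt{m_C(u')} .
\end{align*}
If $u\leq s/2$, we attach the kernel to the factor $C$ and get the
symmetric bound. Integrating along $u+u'=s$, and using Cauchy--Schwarz
again, we find
\begin{equation}\label{eq:left}
|\phi(s)|\leq\frac38e^{s/2}
+2\Bigl(\frac16\cdot\frac38\int_{-\infty}^{s/2}e^u\,du\Bigr)^{1/2}
=\frac38e^{s/2}+\frac12e^{s/4}.
\end{equation}
For $s\leq0$ this is at most $e^{s/4}$. Therefore, on the line
$\operatorname{Re}z=1/8$,
$$
|G(z)|\leq\int_{-\infty}^0e^{s/8}ds+\frac13\int_0^\infty e^{-s/8}ds<11 .
$$
The function $G$ is bounded on the strip
$0\leq\operatorname{Re}z\leq1/8$, and $|G|\leq1$ on the imaginary axis.
The three lines theorem gives $|G(\theta)|\leq11^{8\theta}$ for
$0\leq\theta\leq1/8$. Since $G(0)=1$ and $G'(0)=-\Sigma$, letting
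$\theta\to0$ gives $\Sigma\geq-8\ln11>-20$. \qed

\smallskip

\textbf{The role of the two memories.} The mean value of $u-u'$ under the
complex density $W$ is $S(\sigma)-S(\rho)=S(A|B)$. So the proof works in
$B$ on the part of the state where the conditional entropy is positive,
and in the purifying system where it is negative. This choice is what
restricts the integral in \eqref{eq:left} to a half-line.

\section{Applications to random bases}

The unitary $U$ relating two independent Haar bases is itself Haar
distributed. We treat the two parts of Theorem~\ref{thm:haar} in turn.

\subsection{The additive bound}

Since $20+2\ln5<24$, inequality \eqref{eq:haar1} follows from
\eqref{eq:bases} and the next estimate.

\begin{prop}
With probability tending to $1$, the norm $\lambda$ of the matrix
$(|U_{yx}|^2-1/N)$ is at most $5/\sqrt N$.
\end{prop}

\begin{proof}
We compare $U$ with a Gaussian matrix by polar decomposition, a device
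used by Marcus and Pisier \cite{MP}. Let $\Gamma$ have independent
centered complex Gaussian entries of variance $1/N$. Then $\Gamma=UM$,
where $U$ is Haar distributed and $M=|\Gamma|$ is independent of $U$. The
law of $M$ is invariant under unitary conjugation. Hence
$$
\E\,M|e_x\rangle\langle e_x|M
=\alpha|e_x\rangle\langle e_x|+\frac{1-\alpha}N\,1
$$
for some real $\alpha$.

We have $\E\tau(M^2)=N$ and $\E\tau(M^4)=2N$. H\"older's inequality gives
$\E\tau(M)\geq N/\sqrt2$. Thus
$\alpha+(1-\alpha)/N=\E M_{xx}^2\geq1/2$, and $\alpha\geq1/2-o(1)$.

The matrix $\Xi=(N|\Gamma_{yx}|^2-1)$ satisfies
$$
\E[\,\Xi_{yx}\mid U\,]=\alpha\,(N|U_{yx}|^2-1).
$$
By Jensen's inequality, $\alpha N\lambda\leq\E[\,\|\Xi\|\mid U\,]$. The
entries of $\Xi$ are independent centered exponential variables of
variance $1$. Hence $\|\Xi\|/\sqrt N\to2$ in probability \cite{YBK}. The
convergence also holds in $L^1$, because the Poincar\'e inequality for the
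exponential law bounds the variance of $\|\Xi\|$ by $4$. So
$\sqrt N\lambda\leq4+o(1)$ with probability tending to $1$.
\end{proof}

\subsection{Two trace inequalities}

An additive error is not acceptable in \eqref{eq:haar2}, where both sides
may be arbitrarily small. A separate argument is therefore needed.

Let $\E_x$ and $\E_y$ denote uniform averages over $N$ indices, and let
$\rho$ be an invertible state of $B$. For positive matrices $f_x$ with
$\E_xf_x=\rho$, and Hermitian matrices $k_x$, put
$$
D(f)=\E_x\tau\bigl(f_x(\ln f_x-\ln\rho)\bigr),\qquad
\|k\|_\rho^2=\E_x\int_0^1\tau(\rho^sk_x\rho^{1-s}k_x)\,ds .
$$
The second expression defines a Hilbert norm.

\begin{lemma}\label{lem:bmv}
If $\|k_x\|\leq b$ for all $x$, then for every $p>0$
\begin{equation}\label{eq:gibbs}
\E_x\tau\bigl((f_x-\rho)k_x\bigr)\leq\frac{D(f)}p
+\frac p2e^{pb}\|k\|_\rho^2 .
\end{equation}
If $a_x\geq\rho/2$, and $k_x=\ln a'_x-\ln a_x$ has norm at most $\ln2$ for
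all $x$, then
\begin{equation}\label{eq:coercive}
\|k\|_\rho^2\leq4\,\E_x\tau\bigl((a'_x-a_x)k_x\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We use Stahl's theorem \cite{Stahl}: for $a>0$ and Hermitian $k$ with
$\|k\|\leq b$, the function $Z(t)=\tau(e^{\ln a+tk})$ is the Laplace
transform of a positive measure on $[-b,b]$. Consequently, for $t\geq0$,
$$
e^{-bt}Z''(0)\leq Z''(t)\leq e^{bt}Z''(0),\qquad\text{where}\quad
Z''(0)=\int_0^1\tau(a^ska^{1-s}k)\,ds .
$$
Take $a=\rho$ and $k=k_x$. The Gibbs variational principle and Taylor's
formula give
$$
p\,\E_x\tau(f_xk_x)\leq D(f)+\ln\E_xZ_x(p)
\leq D(f)+p\,\E_x\tau(\rho k_x)+\frac{p^2}2e^{pb}\|k\|_\rho^2,
$$
which is \eqref{eq:gibbs}.

Next take $a=a_x$. Then
$\tau((a'_x-a_x)k_x)=Z'(1)-Z'(0)\geq Z''(0)/2$. Since
$a_x^s\geq(\rho/2)^s$ for $0\leq s\leq1$, this gives \eqref{eq:coercive}.
\end{proof}

\subsection{The multiplicative bound}

By averaging over pairs, it suffices to prove \eqref{eq:haar2} for $L=2$.
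Put $\kappa(x,y)=N|U_{yx}|^2$, and define
$$
\kappa_{-1}=1,\qquad\kappa_j=1+\min(\kappa,2^j)\quad(j\geq0),\qquad
r_j(x)=\E_y\kappa_j(x,y)\in[1,2].
$$
For $j\geq0$, let $\delta_j\leq1$ be the largest row or column average of
$\kappa_j-\kappa_{j-1}$. Let $\lambda_j$ be the $L^2$ operator norm, for
the uniform probability measures, of the kernel
$$
R_j=\frac{\kappa_j}{r_j}-\frac{\kappa_{j-1}}{r_{j-1}} .
$$
We have $\E_yR_j=0$ and
$|R_j|\leq\kappa_j-\kappa_{j-1}+\delta_j\kappa_{j-1}$. So all row and
column averages of $|R_j|$ are at most $3\delta_j$. By Schur's test,
$\lambda_j\leq3\delta_j$.

\begin{lemma}\label{lem:random}
With probability tending to $1$, $\delta_j\leq2^je^{-2^j/16}$ for all
$j\geq1$. For each fixed $j$, $\lambda_j\to0$ in probability.
\end{lemma}

\begin{proof}
Each row or column of $\kappa$ has the law of $(\xi_i/\bar\xi)_i$, where
the $\xi_i$ are independent standard exponentials with average $\bar\xi$.
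The variable $e^{\xi_i/6}$ has mean $6/5$ and a finite fourth moment.
Hence, outside an event of probability $O(N^{-2})$, one has
$\bar\xi\geq3/4$ and the average of the $e^{\xi_i/6}$ is at most $2$.

With probability $1-O(1/N)$, all row and column averages of $e^{\kappa/8}$
are therefore at most $2$. Since
$\kappa_j-\kappa_{j-1}\leq2^{j-1}1_{\kappa>2^{j-1}}$ for $j\geq1$, the
first claim follows from Markov's inequality.

Now let $K_j$ be the operator with the bounded kernel
$\kappa_j-1-\E\min(\xi_1,2^j)$, and let $K_{-1}=0$. A $2\times2$ submatrix
of $\sqrt NU$ converges in law to a matrix of independent standard complex
Gaussians. Index quadruples with a repeated row or column have proportion
$O(1/N)$. Thus $\E\,\tau\bigl((K_jK_j^*)^2\bigr)\to0$, and $\|K_j\|\to0$
in probability.

Finally $\kappa_j/r_j-1=(K_j-\E_yK_j)/r_j$, so
$\lambda_j\leq2\|K_j\|+2\|K_{j-1}\|$.
\end{proof}

Fix a state $\rho_{AB}$, invertible without loss of generality, and let
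$\rho=\rho_B$. Let $f_x/N$ and $g_y/N$ be its diagonal blocks in the two
bases. Then
$$
D(f)=\ln N-H(P_1|B),\qquad D(g)=\ln N-H(P_2|B),
$$
and both are at most $D=\ln N-S(A|B)$. We must show that
$\Delta=D(f)+D(g)-D$ is at most a small multiple of $D$.

The number $D-D(g)$ is the relative entropy of $\rho_{AB}$ with respect to
its block diagonal part in the second basis. As in \cite{CCYZ}, we measure
both states in the first basis. Monotonicity of relative entropy gives
$$
\Delta\leq\E_x\tau\bigl(f_x(\ln\omega_x-\ln\rho)\bigr),\qquad
\omega_x=\E_y\kappa(x,y)g_y .
$$
Let $h_x=\ln\frac{\omega_x+\rho}2-\ln\rho$. Operator concavity of the
logarithm gives $\ln\omega_x-\ln\rho\leq2h_x$. Positivity of relative
entropy gives $\E_x\tau(\rho h_x)\leq0$. Hence
\begin{equation}\label{eq:Delta}
\Delta\leq2\,\E_x\tau\bigl((f_x-\rho)h_x\bigr).
\end{equation}

We split $h$ into bounded pieces. Put
$\omega^j_x=\E_y\kappa_j(x,y)g_y/r_j(x)$. Then $\omega^{-1}_x=\rho$, and
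$\omega^j_x=(\omega_x+\rho)/2$ for large $j$. Moreover
$$
\omega^j_x\geq\rho/2,\qquad
\tfrac12\omega^{j-1}_x\leq\omega^j_x\leq2\omega^{j-1}_x .
$$
So $h=\sum_{j\geq0}h^j$, where $h^j_x=\ln\omega^j_x-\ln\omega^{j-1}_x$ has
norm at most $\ln2$.

Let $k_y=\E_xR_j(x,y)h^j_x$. Then $\|k_y\|\leq3\delta_j$ and
$\|k\|_\rho\leq\lambda_j\|h^j\|_\rho$. Using \eqref{eq:coercive}, then
$\E_yR_j=0$, then \eqref{eq:gibbs}, we get
$$
\|h^j\|_\rho^2\leq4\,\E_y\tau\bigl((g_y-\rho)k_y\bigr)
\leq\frac{4D}p+2p\,e^{3p\delta_j}\lambda_j^2\|h^j\|_\rho^2 .
$$
Therefore
\begin{equation}\label{eq:absorb}
\|h^j\|_\rho^2\leq8D/p\qquad\text{whenever}\qquad
4p\,e^{3p\delta_j}\lambda_j^2\leq1 .
\end{equation}
The choice $p=1/(100\delta_j)$ is always allowed, and gives
$\|h^j\|_\rho^2\leq800\,\delta_jD$. This also holds if $\delta_j=0$, since
then $h^j=0$.

Now fix $\eta>0$ and let $p_j=(3/2)^j/\eta$. Applying \eqref{eq:gibbs} to
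each $h^j$ in \eqref{eq:Delta}, with $p=p_j$, gives
$$
\Delta\leq6\eta D+\sum_{j\geq0}p_j2^{p_j}\|h^j\|_\rho^2 .
$$
The series $\sum_jp_j2^{p_j}2^je^{-2^j/16}$ converges. By the first part
of Lemma~\ref{lem:random}, the terms beyond some index $j_0(\eta)$
contribute at most $\eta D$.

For the finitely many other terms, the second part of the lemma allows us
to use \eqref{eq:absorb} with any fixed $p$. For $p$ large they also
contribute at most $\eta D$.

The events used depend only on $U$, and their probability tends to $1$. On
them $\Delta\leq8\eta D$ for all memories and all states. The left side of
\eqref{eq:haar2} for $L=2$ is $D-\Delta$, so Theorem~\ref{thm:haar} is
proved. \qed

\section{Arbitrary pairs of measurements}

We now prove Theorem~\ref{thm:lift}, using counting measures. The idea is
that when both memories know the outcome, a suitable joint measurement of
$BC$ leaves $A$ in a state with little uncertainty.

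\subsection{Lists held by a memory}

Let $\Psi$ be a pure state of $ABC$, and
$u_x=(\langle p_x|\otimes1)\Psi\in B\otimes C$. The operators below play
the part of a list of $e^t$ candidates for the outcome.

\begin{lemma}\label{lem:list}
There is a nonincreasing function $J\geq0$ with
$\int_0^\infty J(t)\,dt\leq H(P|B)+\ln2$ and the following property. For
each $t\geq0$ there are operators $s_x$ on $B$ such that
$$
\sum_xs_xs_x^*\leq e^t\qquad\text{and}\qquad
\sum_x\|u_x-s_xu_x\|^2\leq J(t).
$$
\end{lemma}

\begin{proof}
We may assume that $\rho=\rho_B$ is invertible. Diagonalize
$\rho=\sum_jb_j|\beta_j\rangle\langle\beta_j|$ and
$\rho_x=\sum_ia_{xi}|\alpha_{xi}\rangle\langle\alpha_{xi}|$, with
$a_{xi}>0$. Following Nussbaum and Szko{\l}a \cite{NS}, let $Z$ take the
value $\ln(b_j/a_{xi})$ with probability
$a_{xi}|\langle\beta_j,\alpha_{xi}\rangle|^2$.

Then $\E Z=H(P|B)$. Also $\E e^{-Z}=\sum_x\tau(\rho_x^2\rho^{-1})\leq1$,
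because $\rho_x\leq\rho$. So $J(t)=\E(1+e^{t-Z})^{-1}$ satisfies
$$
\int_0^\infty J(t)\,dt=\E Z+\E\ln(1+e^{-Z})\leq H(P|B)+\ln2 .
$$
Define
$$
\tilde s_x=\sum_{i,j}\frac{a_{xi}}{a_{xi}+e^{-t}b_j}
\langle\beta_j,\alpha_{xi}\rangle\,|\beta_j\rangle\langle\alpha_{xi}|,
\qquad V=\sum_x\tilde s_x\tilde s_x^* .
$$
A computation in these bases gives
$$
\sum_x\|u_x-\tilde s_xu_x\|^2+e^{-t}\tau(\rho V)=J(t).
$$
Let $\Pi$ be the spectral projection of $V$ on $[0,e^t]$, and
$s_x=\Pi\tilde s_x$. Then $\sum s_xs_x^*\leq e^t$, and by orthogonality
\[
\sum_x\|u_x-s_xu_x\|^2=\tau\bigl(\rho(1-\Pi)\bigr)
+\sum_x\|\Pi(u_x-\tilde s_xu_x)\|^2\leq J(t).\qedhere
\]
\end{proof}

\subsection{Removing the memories}

The inequality $\mathsf q\leq\mathsf m$ is clear. For the other one, take
a pure state $\Psi$ and put $q=H(P|B)+H(Q|C)$. Formula \eqref{eq:Sigma} is
symmetric in $B$ and $C$, so also $q=H(P|C)+H(Q|B)$. Thus these four
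conditional entropies all lie in $[0,q]$.

Apply Lemma~\ref{lem:list} to $P$ and the memory $C$, with $t=4(q+\ln2)$.
We get operators $s'_m$ on $C$, indexed by $m\in X$, with
$$
\sum_ms'_ms_m'^*\leq K=16e^{4q},\qquad
\sum_m\|u_m-s'_mu_m\|^2\leq\tfrac14 .
$$
For the indices with $u_m\neq0$, put
$$
\hat u_m=u_m/\|u_m\|,\qquad\zeta_m=s'_m\hat u_m,\qquad
\psi_m=(1\otimes\langle\zeta_m|)\Psi\in\mathcal H .
$$
Note that $\sum_m|\zeta_m\rangle\langle\zeta_m|\leq K$. We will show that
one of the normalized $\psi_m$ has small uncertainty.

Set $a_{mx}=\langle p_x,\psi_m\rangle=\langle\zeta_m,u_x\rangle$. Let
$n_m=\|\psi_m\|^2=\sum_x|a_{mx}|^2$ and $n=\sum_mn_m$. Since
$\sum\|u_m\|^2=1$,
$$
\sqrt n\geq\Bigl|\sum_m\|u_m\|\,a_{mm}\Bigr|
=\Bigl|\sum_m\langle s'_mu_m,u_m\rangle\Bigr|\geq\frac12 .
$$
Let $H_m(P)$ be the entropy of $P$ in the state $\psi_m/\sqrt{n_m}$, when
$n_m>0$. Then
$$
\sum_mn_mH_m(P)=\int_0^\infty M(r)\,dr,\qquad
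M(r)=\sum_{(m,x):\ |a_{mx}|^2<n_me^{-r}}|a_{mx}|^2 .
$$

Fix $r$, and apply Lemma~\ref{lem:list} to $P$ and the memory $B$, with
$t=r/2$. Write $a=a'+a''$, where
$a'_{mx}=\langle\zeta_m,s_xu_x\rangle$. Then
$$
\sum_{m,x}|a''_{mx}|^2\leq KJ(r/2).
$$
The operators $s_x$ and $s'_m$ act on different factors. Hence
$a'_{mx}=\langle s_x^*\hat u_m,s_m'^*u_x\rangle$, and
$$
\sum_{m,x}\sqrt{n_m}\,|a'_{mx}|
\leq\Bigl(\sum_{m,x}n_m\|s_x^*\hat u_m\|^2\Bigr)^{1/2}
\Bigl(\sum_{m,x}\|s_m'^*u_x\|^2\Bigr)^{1/2}\leq e^{r/4}\sqrt{nK}.
$$
Using $|a|^2\leq|a||a'|+|a||a''|$ in the definition of $M(r)$, we find
$$
M(r)\leq e^{-r/4}\sqrt{nK}+\sqrt{M(r)\,KJ(r/2)} .
$$
Thus $M(r)\leq2e^{-r/4}\sqrt{nK}+KJ(r/2)$. We integrate in $r$ and use
$n\geq1/4$ to obtain
$$
\frac1n\sum_mn_mH_m(P)\leq16\sqrt K+8K(q+\ln2).
$$

The same vectors $\psi_m$ satisfy the same bound for $Q$. One only
replaces $u_x$ by $(\langle q_y|\otimes1)\Psi$ in the estimate of $M$, and
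uses $H(Q|B)\leq q$. Since $\sqrt K\leq K/4$, adding the two bounds gives
$$
\mathsf m(P,Q)\leq16K\bigl(q+\ln2+\tfrac12\bigr)\leq320\,e^{5q}.
$$
Taking the infimum over $\Psi$ proves the first claim of the theorem.

\subsection{Higher rank}

The second claim comes from the locking effect of \cite{DHLST}. Let $E$ be
the POVM on $\C^N$ which chooses the standard or the Fourier basis with
equal probabilities, and reports both the choice and the outcome. On
$\C^N\otimes\C^N$, let $P=E\otimes1$ and $Q=1\otimes E$.

The Maassen--Uffink inequality gives $\mathsf m(P,Q)\geq\ln N+2\ln2$. On
the other hand, entangle the first factor maximally with $B$ and the
second with $C$. Then $H(P|B)=H(Q|C)=\ln2$, so $\mathsf q(P,Q)\leq2\ln2$.
\qed

\smallskip

\textbf{Further comments.} The constants $20$ and $24$ are not optimized.
For Haar bases, \eqref{eq:haar1} and \cite{ABBG} place $\ln N-\mathsf q$
between $1-\gamma-o(1)$ and $24$. We have not determined its limit. We
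also do not know whether the exponential in Theorem~\ref{thm:lift} is
necessary, or whether $\mathsf m$ is bounded by a constant multiple of
$\mathsf q$ for all rank one measurements.

\end{document}
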